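# The first fundamental theorem for O(n), SO(n), Spin(7) and G₂ over the integers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find generators for the vector invariants of the split orthogonal and special orthogonal groups over every commutative ring. Over ℤ and in characteristic 2 the generators are minimal. This settles the characteristic 2 case of the first fundamental theorem and answers a question of Domokos. We solve the same problem for Spin(7) and G₂ acting on tuples of octonions.

## 1. Introduction

Let $V=\mathbb Z^n$ and $\nu=\lfloor n/2\rfloor$. Give $V$ the split quadratic form
$$q=x_1x_{\bar1}+\dots+x_\nu x_{\bar\nu}\qquad(\text{plus }x_0^2\text{ if $n$ is odd}),$$
with polar form $B(v,w)=q(v+w)-q(v)-q(w)$. Let $O_n$ be its orthogonal group scheme. Let $SO_n$ be the kernel of the Dickson invariant for even $n$, and of the determinant for odd $n$. Both are flat over $\mathbb Z$, and $O_n=\mu_2\times SO_n$ for odd $n$. Invariants always mean invariants of the group scheme.

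For generic vectors $v_1,\dots,v_m$ put $Q_i=q(v_i)$ and $B_{ij}=B(v_i,v_j)$. Let $A$ be the subring of $P=\mathbb Z[V^m]$ that they generate.

### Previous results

The first fundamental theorem says that the $B_{ij}$ generate the $O_n$-invariants, and that together with determinants they generate the $SO_n$-invariants. See Weyl [W] for characteristic 0 and De Concini–Procesi [DP] for odd characteristic. The corresponding theorems for tuples of matrices, due to Zubkov [Z] and Lopatin [L1, L2] in positive characteristic, also exclude characteristic 2.

In characteristic 2 the classical statement is false. Domokos and Frenkel found generators for $n\le3$, and for $O_n$ when $m\le n$ [DF1]. For general $n$ they constructed indecomposable invariants of arbitrarily high degree, by dividing Pfaffian expressions by powers of 2 [DF2]. Domokos asked whether these and the quadratic invariants generate [Dom, Question 7.1], and proved that they do for $SO_4$ (see also [L3]). To my knowledge the problem was open for every $n\ge5$.

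For $G_2$ and $\mathrm{Spin}_7$ acting on octonions, generators were found by Schwarz [S] in characteristic 0 and by Zubkov–Shestakov [ZS] in odd characteristic. In characteristic 2, Lopatin and Zubkov [LZ] obtained a separating set for $G_2$.

### New results

For $I=\{i_1<\dots<i_d\}\subseteq\{1,\dots,m\}$ let $v_I=v_{i_1}\cdots v_{i_d}$, a product in the Clifford algebra. If $|I|=2j$, let $\operatorname{Pf}_I$ be the Pfaffian of the alternating matrix with entries $B_{i_ai_b}$ above the diagonal, and put
$$t_I=2^{\nu-j}\operatorname{Pf}_I .$$
This polynomial has integer coefficients; see [DF2] or (3) below.

For odd $n$, let $\tau_I$ be the trace of $v_I$ on the spin module. For even $n$ and even $|I|$, let $\tau_I$ be its trace on a fixed half-spin module. The modules are defined in §2 and §6.

**Theorem A.** Let $n\ge3$, $m\ge1$, and let $K$ be any commutative ring.

1. $K[V^m]^{O_n}$ is generated by the $Q_i$, the $B_{ij}$ with $i<j$, and the $t_I$ with $|I|$ even and $|I|>n$.
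2. $K[V^m]^{SO_n}$ is generated by the $Q_i$, the $B_{ij}$ with $i<j$, and the $\tau_I$ with $|I|\ge n$, where $|I|$ is even if $n$ is even.
3. These algebras are spanned over $K\otimes A$ by $1$ and the listed $t_I$, respectively $\tau_I$.
4. Both generating sets are minimal if $K$ is $\mathbb Z$ or a field of characteristic 2.

For odd $n$ and an algebraically closed field $k$ of characteristic 2, we have $O_n(k)=SO_n(k)$, and part 2 gives the invariants of this group of points.

There is at most one generator in each multidegree. In characteristic 2 it may therefore be replaced by any indecomposable invariant of that multidegree, in particular by the one in [DF2]. So Domokos's question has a positive answer for all $n\ge 3$.

Let $\mathbb O$ be the split octonion algebra over $\mathbb Z$, with norm $q$, trace $\operatorname{Tr}$ and conjugation $\bar v=\operatorname{Tr}(v)-v$. The group $G_2$ acts on $\mathbb O$ by automorphisms, and $\mathrm{Spin}_7$ acts by its spin representation.

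**Theorem B.** Let $K$ be any commutative ring.

1. $K[\mathbb O^m]^{G_2}$ is generated by the $q(v_i)$ and
$$\operatorname{Tr}\big(v_{i_1}(v_{i_2}(\cdots v_{i_d}))\big),\qquad i_1<\dots<i_d,\quad d\ge1.$$
2. $K[\mathbb O^m]^{\mathrm{Spin}_7}$ is generated by the $q(v_i)$ and
$$\operatorname{Tr}\big(v_{i_1}(\bar v_{i_2}(v_{i_3}(\cdots\bar v_{i_{2j}})))\big),\qquad i_1<\dots<i_{2j},\quad j\ge1.$$

Both sets are minimal if $K$ is $\mathbb Z$ or a field of characteristic 2.

For even $n$, §8 deduces the characteristic-free form of Brauer's theorem and describes all multilinear invariants of matrices. We do not determine the relations among the generators, nor the non-multilinear matrix invariants in characteristic 2.

### Method

We show that the leading monomial of an invariant, in any characteristic, is a path in the dominant Weyl chamber (§3). We then realize every such path by Clifford traces with leading coefficient $\pm1$ (§4).

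The paths are familiar from crystal theory [KN], and building maps along them is in the spirit of light ladders [E]. The use of good filtrations in §6 and the passage from fields to $\mathbb Z$ in §7 follow methods of Donkin [Don].

## 2. Clifford traces

In §§2–6, $V$ has even rank $2r\ge4$. Its basis vectors $e_a$ are indexed by the *letters* $1,\dots,r,\bar1,\dots,\bar r$, with $\bar{\bar a}=a$. Their weights are $\operatorname{wt}(i)=\varepsilon_i$ and $\operatorname{wt}(\bar i)=-\varepsilon_i$.

Let $C=C_0\oplus C_1$ be the Clifford algebra, with $v^2=q(v)$. It acts on $S=\Lambda(e_1,\dots,e_r)$: the vector $e_i$ acts by exterior multiplication and $e_{\bar i}$ by contraction. This identifies $C$ with $\operatorname{End}S$.

Let $S^+$ be the part of $S$ of degree $\equiv r \pmod 2$, and let $S^-$ be the other part. Let $p_\pm\in C_0$ be the projections onto $S^\pm$, so that $vp_\pm=p_\mp v$ for $v\in V$. For $x\in C_0$ put
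$$\tau_\pm(x)=\operatorname{tr}(x\mid S^\pm),\qquad t(x)=\tau_+(x)+\tau_-(x).$$
The forms $\tau_\pm$ are $SO(V)$-invariant. The reflection $\sigma:e_r\leftrightarrow e_{\bar r}$ interchanges them. We set $\tau_I=\tau_+(v_I)$.

Let $\mathcal C=\mathcal C_0\oplus\mathcal C_1$ be the subring of $P\otimes C$ generated by the generic vectors. By the Clifford relations, it is the $A$-span of the $v_I$. Moving the first vector of an even product to the end interchanges $\tau_+$ and $\tau_-$. Also $\tau_+(1)=\tau_-(1)$. Hence
$$\tau_+(\mathcal C_0)=\tau_-(\mathcal C_0).\tag{1}$$

Over $\mathbb Q$, antisymmetrization identifies $C_0$ with $\bigoplus_{h=0}^r\Lambda^{2h}V$. Write $x_{(h)}$ for the component of $x$ in $\Lambda^{2h}V$. The summands with $0<h<r$ have no nonzero $SO(V)$-invariant linear form. The other two together form the span of $p_+$ and $p_-$. Therefore
$$\Pi(x):=\tau_+(x)p_++\tau_-(x)p_-=2^{r-1}\big(x_{(0)}+x_{(r)}\big).\tag{2}$$
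Since $t$ is $\sigma$-invariant, $t(x)=2^rx_{(0)}$.

We recall Wick's formula. Take the exterior algebra over $P\otimes\mathbb Q$ on symbols $\xi_1,\dots,\xi_m$, with odd derivations $\partial_i=\partial/\partial\xi_i$, and put
$$D=\sum_{i<j}B_{ij}\,\partial_j\partial_i .$$
The summands commute and have square zero, so $D^l/l!$ has coefficients in $A$. Define linear maps $\operatorname{cl}$ and $\operatorname{alt}$ by sending $\xi_I$ to $v_I$ and to its antisymmetrization, respectively.

Under antisymmetrization, Clifford multiplication by $v$ is exterior multiplication by $v$ plus half the contraction with $B(v,\cdot)$. Induction on $|I|$ gives $\operatorname{cl}=\operatorname{alt}\circ\exp(D/2)$. For $|I|=2j$ it follows that $(v_I)_{(0)}=2^{-j}\operatorname{Pf}_I$. Thus
$$t(v_I)=2^{r-j}\operatorname{Pf}_I,\qquad\text{and}\qquad \tau_\pm(v_I)=2^{r-1-j}\operatorname{Pf}_I\ \text{ if }j<r.\tag{3}$$

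**Lemma 1.** The $A$-module $R=A+\tau_+(\mathcal C_0)$ is a ring.

*Proof.* We have $\tau_+(x)\tau_+(y)=\tau_+(x\,\Pi(y))$. So it suffices to show that $\Pi(v_I)\in\mathcal C_0$ when $|I|=2j$. Consider the integer-valued polynomial
$$\varphi(h)=2^{r-1}\left[\binom{r-h}{r}+\binom hr\right].$$
By (2), $\Pi$ acts on $\Lambda^{2h}V$ by $\varphi(h)$. Put $(\Delta\varphi)(h)=\varphi(h-1)-\varphi(h)$. Wick's formula and its inverse give
$$\Pi(v_I)=\operatorname{alt}\Big(\sum_l\varphi(j-l)\frac{D^l\xi_I}{2^l\,l!}\Big)=\sum_l\frac{(\Delta^l\varphi)(j)}{2^l}\operatorname{cl}\Big(\frac{D^l\xi_I}{l!}\Big).$$
For $l<r$, the integer $(\Delta^l\varphi)(j)$ is divisible by $2^{r-1}$. For $l=r$ it equals $2^{r-1}(1+(-1)^r)$, and for $l>r$ it is zero. So every coefficient $(\Delta^l\varphi)(j)/2^l$ is an integer. ∎

## 3. Leading words are dominant

Let $k$ be an algebraically closed field of any characteristic, and let $G=\operatorname{Spin}(V)$ over $k$. Take the simple roots
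$$\alpha_i=\varepsilon_i-\varepsilon_{i+1}\ (i<r),\qquad\alpha_r=\varepsilon_{r-1}+\varepsilon_r .$$
Let $U$ be the group generated by the positive root subgroups, and let $G_\alpha$ be the rank one subgroup attached to $\alpha$. A weight $\lambda$ is dominant if $\lambda_1\ge\dots\ge\lambda_{r-1}\ge|\lambda_r|$.

Order the letters as follows:
$$\bar1<\bar2<\dots<\bar r<r<\dots<2<1 .$$
Write $a\prec b$ if $a<b$ and $(a,b)\ne(\bar r,r)$. The partial order $\prec$ is preserved by $\sigma:r\leftrightarrow\bar r$.

Words of equal length are ordered lexicographically using $<$. The weight of a word is the sum of the weights of its letters. A word is *dominant* if all its initial segments have dominant weight.

Let $Z\subset V_k$ be the cone $q=0$, and put
$$\bar P=k[V^m]/(Q_1,\dots,Q_m)=k[Z]^{\otimes m}.$$
This algebra has a basis of *reduced* monomials, those in which no vector contributes both $x_r$ and $x_{\bar r}$.

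The *word* of a monomial lists the letters of the variables of $v_1$ in weakly increasing order, then those of $v_2$, and so on. In a fixed multidegree, the word determines the monomial. Let $M$ be a vector space and let $f\in\bar P\otimes M$ be nonzero and multihomogeneous. Its *leading word* is the greatest word of a reduced monomial occurring in $f$. The *leading coefficient* is the corresponding element of $M$.

**Lemma 2.** Let $N$ be a rational $G$-module. Let $0\ne f\in k[Z]_d\otimes N$ be a $U$-invariant vector of weight $\lambda$, with leading word $w$. Then $\lambda+\operatorname{wt}(w')$ is dominant for every initial segment $w'$ of $w$. The leading coefficient is $U$-invariant of weight $\lambda+\operatorname{wt}(w)$.

*Proof.* Let $d_a$ be the multiplicity of the letter $a$ in $w$. Put
$$Z_a=Z\cap\operatorname{span}\{e_c: c=a\text{ or }a\prec c\}.$$
For $a=\bar1,\dots,\overline{r-1}$ this is an integral quadric. For the other letters it is a linear space. In all cases:

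- $Z_a$ is stable under $U$ and the maximal torus;
- the reduced monomials in its coordinates form a basis of $k[Z_a]$;
- $x_a$ is a nonzero $U$-invariant function on $Z_a$, of weight $-\operatorname{wt}(a)$.

At least one of $r,\bar r$ is absent from $w$. Skip one such letter, and run through all the other letters in increasing order. The corresponding $Z_a$ form a decreasing chain. Start with $f_{\bar1}=f$. Given $f_a\in k[Z_a]\otimes N$, put
$$g_a=f_a/x_a^{d_a},$$
and restrict $g_a$ to the next variety $Z_b$ of the chain to obtain $f_b$.

The division is possible. Indeed, restriction only deletes monomials. So every term of $f_a$ comes from a term of $f$ with exponent $d_c$ at every letter $c<a$. If its exponent at $a$ were less than $d_a$, its word would exceed $w$.

The leading term survives every step, so $g_a\neq0$. Since $k[Z_a]$ is a domain, $g_a$ is $U$-invariant. Its weight is
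$$\lambda_{(a)}=\lambda+\sum_{c\le a}d_c\operatorname{wt}(c).$$
The last of the $g_a$ is the leading coefficient.

The weight $\lambda$ is dominant because $f$ is a $U$-invariant vector in a $G$-module. We show inductively that each $\lambda_{(a)}$ is dominant. Only the simple roots with $\langle\operatorname{wt}(a),\alpha^\vee\rangle<0$ need checking. They are:

| letter $a$ | roots $\alpha$ | $Z_a$ |
|---|---|---|
| $\bar i$, for $i=1,\dots,r-2$ | $\alpha_i$ | $Z\cap\langle e_1,\dots,e_{i-1}\rangle^\perp$ |
| $\overline{r-1}$ | $\alpha_{r-1},\ \alpha_r$ | $Z\cap\langle e_1,\dots,e_{r-2}\rangle^\perp$ |
| $\bar r$ | $\alpha_r$ | $\langle e_1,\dots,e_{r-1},e_{\bar r}\rangle$ |
| $i$, for $i=2,\dots,r$ | $\alpha_{i-1}$ | $\langle e_1,\dots,e_i\rangle$ |

In every row $Z_a$ is $G_\alpha$-stable. Thus $g_a$ is a highest weight vector in a rational $G_\alpha$-module, and $\langle\lambda_{(a)},\alpha^\vee\rangle\ge0$.

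Initial segments that end inside a run of equal letters are covered by convexity of the dominant chamber. ∎

Applying Lemma 2 to $v_1,\dots,v_m$ in turn, starting with $\lambda=0$, gives the following.

**Proposition 3.** Let $M$ be a rational $G$-module. The leading word $w$ of a nonzero multihomogeneous element of $(\bar P\otimes M)^G$ is dominant. Its leading coefficient is $U$-invariant of weight $\operatorname{wt}(w)$.

For a multilinear map $F$ on $V^d$ and a word $w=a_1\cdots a_d$, write $F(w)=F(e_{a_1},\dots,e_{a_d})$. The *specialization* of $F$ to multidegree $(d_1,\dots,d_m)$ substitutes $v_1$ for the first $d_1$ arguments, $v_2$ for the next $d_2$, and so on.

**Lemma 4.** Let $w$ be the word of a reduced monomial. Let $F:V_k^d\to M$ be multilinear, with $F(w)\ne0$ and $F(w')=0$ for all $w'>w$. Specialize $F$ to the multidegree of the monomial. The result, in $\bar P\otimes M$, has leading word $w$ and leading coefficient $F(w)$.

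*Proof.* A word $w'$ contributes to the monomial obtained by sorting each of its $m$ blocks increasingly. Sorting does not increase a word, so each $w'<w$ contributes to a monomial with word less than $w$. The substitution $x_rx_{\bar r}=-\sum_{i=1}^{r-1}x_ix_{\bar i}$ strictly decreases words. So reduction modulo the $Q_i$ cannot affect the term with word $w$ or create a greater one. ∎

## 4. Realizing every dominant word

In this section we work over $\mathbb Z$, with one generic vector for each position of a word.

Call a multilinear map $F$ *adapted* to $w=a_1\cdots a_d$ if the following holds. Whenever $w'=a_1'\cdots a_d'\ne w$ and $F(w')\ne0$, we have $a_i'\prec a_i$ at the first position $i$ where the words differ. In particular, $F(w')=0$ for $w'>w$.

Suppose the positions of $w$ are partitioned into subsets, and for each subset we have a function adapted to the corresponding subword. Then the product of these functions is adapted to $w$. This is because the first difference of two words is also the first difference of the subwords containing that position.

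### Columns

Put
$$\varpi_h=\varepsilon_1+\dots+\varepsilon_h\quad(0\le h\le r-1),\qquad\varpi_\pm=\varpi_{r-1}\pm\varepsilon_r .$$
Let $\Omega$ be the set of these weights. A *column word* is a word all of whose initial segments have weight in $\Omega$. It is a walk from $0$ whose steps are the *up steps* $\varpi_{h-1}\to\varpi_h$ and $\varpi_{r-1}\to\varpi_\pm$, and their reverses, the *down steps*.

**Lemma 5.** A dominant word $w$ can be partitioned into column subwords. If $\operatorname{wt}(w)=j\varpi_+$ with $j\ge0$, this can be done so that $j$ of them have weight $\varpi_+$ and the rest have weight $0$.

*Proof.* For dominant $\lambda\in\mathbb Z^r$ and $c\ge1$, put
$$\lambda^{[c]}=\sum_{i:\,|\lambda_i|\ge c}\operatorname{sgn}(\lambda_i)\,\varepsilon_i\in\Omega .$$
Then $\lambda=\sum_c\lambda^{[c]}$. As we read $w$, each letter changes exactly one $\lambda^{[c]}$, and changes it by the weight of that letter. Assign the letter to the $c$-th subword. ∎

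### Walking in the Clifford algebra

Define elements of $C$ by
$$z(\varpi_h)=e_h\cdots e_1,\qquad z(\varpi_+)=e_rz(\varpi_{r-1}),\qquad z(\varpi_-)=e_{\bar r}z(\varpi_{r-1}),$$
with $z(0)=1$. In each product the factors anticommute and have square zero. On $S$, the operator $z(\varpi_\pm)$ has rank one and image in $S^\pm$. Hence
$$p_\pm z(\varpi_\pm)=z(\varpi_\pm),\qquad p_\pm z(\varpi_\mp)=0.\tag{4}$$

Let $L_v$ be left multiplication by $v$. Let $\iota_v$ be the odd derivation of $C$ with $\iota_v(y)=B(v,y)$ for $y\in V$. To a step $\mu\to\mu'$ of a column word attach the operator
$$T(v)=\begin{cases}L_v&\text{for an up step with }\mu'\notin\{\varpi_+,\varpi_-\},\\ p_\pm L_v&\text{for an up step with }\mu'=\varpi_\pm,\\ \iota_v&\text{for a down step.}\end{cases}$$
If the step has letter $a$, then
$$T(e_a)z(\mu)=z(\mu'),\qquad T(e_b)z(\mu)=0\quad\text{if }b\ne a\text{ and }b\not\prec a.\tag{5}$$

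The first formula is immediate. For the second, consider an up step. Either $e_b$ is already a factor of $z(\mu)$, or $\{a,b\}=\{r,\bar r\}$ and (4) applies. Now consider a down step where $z(\mu)$ has $h$ factors. Then $\iota_{e_b}z(\mu)\ne0$ only for $b=a$ and $b\in\{\bar1,\dots,\overline{h-1}\}$, and the latter letters are $\prec a$.

For a column word $w$ with step operators $T_1,\dots,T_d$, put
$$E_w=T_d(v_d)\cdots T_1(v_1)(1).$$
By (5), $E_w$ is adapted to $w$ and $E_w(w)=z(\operatorname{wt}w)$. We have $\iota_vx=vx-(-1)^{\deg x}xv$ and $vp_\pm=p_\mp v$, so $E_w\in\mathcal C+p_+\mathcal C$.

For a word of weight zero, $\tau_+(E_w)$ has value $2^{r-1}$ at $w$, which vanishes in characteristic 2. To obtain a unit, we cut the walk at its last visit to $\varpi_\pm$ and take the trace there.

**Proposition 6.** For every dominant word $w$ of weight $0$ there is a multilinear $F\in R$, adapted to $w$, with $F(w)=\pm1$. If $w$ contains neither $r$ nor $\bar r$, one can take $F\in A$.

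*Proof.* By Lemmas 1 and 5 we may assume that $w$ is a column word. The relation
$$\iota_yL_v=B(y,v)-L_v\iota_y$$
lets us rewrite any composite of operators $L_{v_i}$ and $\iota_{v_j}$ as an $A$-linear combination of composites in which all the $\iota$'s act first. This preserves the number of $\iota$'s minus the number of $L$'s.

Suppose $w$ contains neither $r$ nor $\bar r$. Then $E_w$ involves no $p_\pm$, and it involves equally many $L$'s and $\iota$'s. Since $\iota_v(1)=0$, we get $E_w\in A$. Take $F=E_w$.

Otherwise, write $w=w_1w_2$, where $w_1$ is the longest initial segment with weight in $\{\varpi_+,\varpi_-\}$. Call this weight $\varpi_\eta$ and put $z=z(\varpi_\eta)$.

Let $Y$ be the composite of the step operators of $w_2$, evaluated at the corresponding generic vectors. It involves no $p_\pm$, and it has $r$ more $\iota$'s than $L$'s. Any product of more than $r$ operators $\iota$ kills $z$. Therefore
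$$Yz=\sum_Jb_J\,\iota_{v_{j_1}}\cdots\iota_{v_{j_r}}z,\qquad b_J\in A,$$
where each summand is multilinear in the vectors belonging to $w_2$.

We claim that there is a sign $\kappa$ such that
$$\tau_\eta(z\,y_1\cdots y_r)=\kappa\,\iota_{y_1}\cdots\iota_{y_r}z\qquad\text{for all }y_1,\dots,y_r\in V.\tag{6}$$
It suffices to take the $y_i$ to be basis vectors. By weights, both sides vanish unless the $y_i$ are, in some order, the vectors $e_{\bar a}$ for which $e_a$ is a factor of $z$. Both sides alternate under permutations of these vectors. The right side is then $\pm1$. On the left, $z\,y_1\cdots y_r=\pm\prod_a e_ae_{\bar a}$, and this product is the projection onto a single basis vector of $S^\eta$. So the left side is also $\pm1$. This proves (6).

Now put
$$F=\tau_\eta\Big(E_{w_1}\sum_Jb_J\,v_{j_1}\cdots v_{j_r}\Big).$$
The length of $w_1$ is congruent to $r$ modulo 2, so the argument lies in $\mathcal C_0+p_+\mathcal C_0$. Hence $F\in R$ by (1).

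Evaluate $F$ on a word $w_1'w_2'$, where $w_1'$ has the same length as $w_1$. If $w_1'\ne w_1$, the required vanishing holds because $E_{w_1}$ is adapted. If $w_1'=w_1$, then by (6) the value is $\kappa\,Y(w_2')z$. By (5), this has the required vanishing, and it equals $\kappa$ when $w_2'=w_2$. ∎

## 5. Even dimension over an algebraically closed field

Put $R'=A+t(\mathcal C_0)$. Both $R$ and $R'$ are preserved by substituting generic vectors for one another.

**Proposition 7.** The images of $R$ and $R'$ span $k[V^m]^{SO(V)}$ and $k[V^m]^{O(V)}$, respectively.

*Proof.* We first prove this in $\bar P$. Let $f\ne0$ be a multihomogeneous $SO(V)$-invariant with leading word $w$. By Proposition 3, $w$ is dominant of weight $0$. Take $F$ from Proposition 6. By Lemma 4, its specialization has leading word $w$ and leading coefficient $\pm1$. Subtracting a multiple of it from $f$ gives zero or lowers the leading word. Induction proves the claim for $SO(V)$.

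Now suppose that $f$ is also $\sigma$-invariant. If $w$ contains neither $r$ nor $\bar r$, then $F\in A\subseteq R'$ and we proceed as before.

Otherwise $\sigma w\ne w$. The reflection $\sigma$ permutes the reduced monomials, and it acts on their words by interchanging $r$ and $\bar r$. So $\sigma w$ also occurs in $f$, and $\sigma w<w$. The function $\sigma F$ is adapted to $\sigma w$, so it vanishes on all words $\ge w$. Thus Lemma 4 applies to $F+\sigma F$, whose value at $w$ is $\pm1$. If $F=a+\tau_+(x)$ with $a\in A$ and $x\in\mathcal C_0$, then
$$F+\sigma F=2a+t(x)\in R'.$$
The same induction proves the claim for $O(V)$.

Finally, let $\mathfrak q=(Q_1,\dots,Q_m)\subset k[V^m]$. The $Q_i$ form a regular sequence of invariants, so
$$\mathfrak q^j/\mathfrak q^{j+1}=\bigoplus_{|\beta|=j}Q^\beta\bar P$$
equivariantly. By what we have proved, a homogeneous invariant in $\mathfrak q^j$ is congruent modulo $\mathfrak q^{j+1}$ to an element of the same degree in the span of $R$, respectively $R'$. Repeat with the difference. The process stops because the degree is fixed. ∎

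By (3), $\tau_I\in A$ for $|I|<2r$ and $t_I\in A$ for $|I|\le2r$. This proves parts 1–3 of Theorem A for even $n$ over $k$.

## 6. Odd dimension and octonions

The projective quadric of $V_k$ is the flag variety of highest weight lines. Since it is projectively normal, each $k[Z]_d$ is an induced $G$-module. Filtering by powers of $q$ shows that $k[V]$ has a good filtration. When $r=4$, the same holds for $S^+$ with its invariant quadratic form, by triality.

Tensor products of modules with good filtrations have good filtrations, and such modules have no higher cohomology [J, II.4.13, II.4.16, II.4.21].

**Lemma 8.** Let $W$ be a finite direct sum of copies of $V_k$, and also of $S^+_k$ if $r=4$. Let $W'\subset W$ be defined by a regular sequence of $G$-invariants. Let $\rho:W'\to\Sigma$ be an equivariant morphism to a smooth variety on which $G$ acts transitively. Let $H$ be the scheme-theoretic stabilizer of a point $o\in\Sigma$. Then restriction
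$$k[W]^G\to k[\rho^{-1}(o)]^H$$
is surjective.

*Proof.* We have $H^i(G,k[W])=0$ for $i>0$. By the long exact sequence, passing to the quotient by an invariant non-zero-divisor preserves this vanishing and is surjective on invariants. So $k[W]^G\to k[W']^G$ is surjective. Since $\Sigma=G/H$, we have $W'=G\times^H\rho^{-1}(o)$. Hence $k[W']^G=k[\rho^{-1}(o)]^H$. ∎

### Odd dimension

Let $n=2r-1$ and $u=e_r-e_{\bar r}$, so that $q(u)=-1$. The lattice $V'=u^\perp$ is the split quadratic lattice of rank $n$. For $v\in V'$ we have $(vu)^2=q(v)$. Letting $v$ act as $vu$ makes $S^+$ the spin module of $V'$. Thus
$$\tau_I=\tau_+(v_I)\ \text{ for even }|I|,\qquad\tau_I=\tau_+(v_Iu)\ \text{ for odd }|I|.\tag{7}$$
These polynomials are $SO_n$-invariant in characteristic 0, hence over $\mathbb Z$ by flatness.

Apply Lemma 8 with $W=V_k^{m+1}$, the equations
$$Q_{m+1}+1=B_{1,m+1}=\dots=B_{m,m+1}=0,$$
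and the projection $\rho$ of the last vector to the smooth quadric $\Sigma=\{q=-1\}$. The successive zero schemes are vector bundles over $\Sigma$ of decreasing rank, so the sequence is regular. By Witt's theorem, $G$ is transitive on $\Sigma$.

The fibre over $u$ is $(V'_k)^m$. The stabilizer of $u$ has determinant 1 on $V$ and acts trivially on $V/V'$, so it acts on $V'$ through $SO_n$. Hence every $SO_n$-invariant is obtained from an $SO(V)$-invariant by setting $v_{m+1}=u$. By Proposition 7 and (7), the $SO_n$-invariants are spanned over $k\otimes A$ by $1$ and the $\tau_I$.

If $|I|=2j$, then $u$ commutes with $v_I$ and interchanges $S^+$ and $S^-$. So (3) gives
$$\tau_I=2^{r-1-j}\operatorname{Pf}_I=t_I,\tag{8}$$
where $t_I$ is normalized for rank $n$, with $\nu=r-1$. This lies in $A$ if $|I|<n$. If $|I|<n$ is odd, then $\tau_I=0$ by (3), because $u$ is orthogonal to all the $v_i$. This proves the $SO_n$ statements in parts 2 and 3 of Theorem A over $k$.

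### Octonions

Take $r=4$ and $V=\mathbb O$. We use the standard model of triality; see [AG, §3] for a treatment over rings. The rule
$$v\cdot(s,s')=(vs',\ \bar vs)$$
identifies $S$ with $\mathbb O\oplus\mathbb O$. Choose the hyperbolic basis of $V$ so that the first summand is $S^+$. Vectors act self-adjointly for $B\oplus B$, and $\operatorname{Spin}(V)$ preserves the norm on each summand. The stabilizer of $s_0=1\in S^+$ is $\mathrm{Spin}_7$, and it acts on $V$ by its spin representation.

**Proposition 9.** The algebra $k[V^m\oplus S^+]^G$ is generated by $R$, $q(s)$, and the functions $B(s,v_Is)$ with $|I|$ even.

*Proof.* As in Proposition 7, it suffices to work modulo the $Q_i$ and $q(s)$. So consider $\bar P\otimes M$, where $M=k[S^+]/(q)$. Each $M_d$ is an induced module. Its $U$-invariants therefore form a line [J, II.2.2], of weight $d\omega$, where $\omega$ is the highest weight of $M_1$.

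The function $\psi(s)=B(s,z(\varpi_+)s)$ is $U$-invariant of weight $\varpi_+$. It is a product of two nonzero linear forms, because $z(\varpi_+)$ has rank one on $S^+$. So it is nonzero in the domain $M$, and $2\omega=\varpi_+$.

Let $f\in(\bar P\otimes M_d)^G$ be nonzero and multihomogeneous, with leading word $w$. By Proposition 3, $w$ is dominant of weight $d\omega$. This weight lies in $\mathbb Z^4$, so $d=2j$. The leading coefficient is then a multiple of $\psi^j$.

Partition $w$ as in Lemma 5. For each column of weight $0$, take the function from Proposition 6. For each of the $j$ columns $c$ of weight $\varpi_+$, take $B(s,E_cs)$. This is adapted to $c$ and has value $\psi$ at $c$. It lies in the proposed algebra because $E_c\in\mathcal C_0+p_+\mathcal C_0$.

The product of these functions is adapted to $w$ and has value $\pm\psi^j$ at $w$. Lemma 4 and induction on the leading word finish the proof. ∎

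After setting $s=s_0$, the Clifford traces can be eliminated. Put
$$\Theta(x)=\sum_ae_a\,x\,e_{\bar a},$$
summed over all letters. Then $\Theta(1)=4$ and $\Theta(vx)=xv-v\Theta(x)$. So $\Theta$ preserves $\mathcal C$, and it preserves parity.

The vectors $e_as_0$ and $e_{\bar a}s_0$ form dual bases of $S^-$. Hence, for $x\in\mathcal C_0$,
$$\tau_-(x)=\sum_aB(e_as_0,\ xe_{\bar a}s_0)=B(s_0,\Theta(x)s_0).$$
By (1), every $\tau_I$ is therefore an $A$-linear combination of the functions
$$\phi_J=B(s_0,v_Js_0)=\operatorname{Tr}\big(v_{j_1}(\bar v_{j_2}(\cdots\bar v_{j_{2l}}))\big),\qquad |J|=2l.$$
Note that $\phi_\emptyset=2$ and $\phi_{\{i,j\}}=B_{ij}$. Thus the restrictions of the $G$-invariants to $s=s_0$ are generated by the $Q_i$ and the $\phi_J$.

Next, $G$ is transitive on pairs $(v,s)\in V_k\times S^+_k$ with $q(v)=q(s)=1$. To see this, first move $v$ to $1$ by Witt's theorem. Then choose an octonion $b$ of norm 1 with $\operatorname{Tr}(b)=\operatorname{Tr}(sb)=0$. It exists because a subspace of dimension at least 6 is not totally singular. The Clifford product of the vectors $sb$ and $b$ lies in $G$, fixes $1\in V$, and sends $s_0$ to $(sb)\bar b=s$.

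Apply Lemma 8 to $V^m\oplus S^+$ with the equation $q(s)=1$. This proves the generation statement for $\mathrm{Spin}_7$ over $k$.

For $G_2$, apply Lemma 8 to $V^{m+1}\oplus S^+$ with the equations $Q_{m+1}=q(s)=1$, and take $o=(1,s_0)$. A point of $G$ over any $k$-algebra acts on $V,S^+,S^-$ by maps satisfying
$$g_+(vs')=g_0(v)\,g_-(s').$$
Suppose it fixes $o$. Setting $v=1$ gives $g_+=g_-$, and then setting $s'=1$ gives $g_0=g_+$. So the stabilizer acts on $\mathbb O$ by automorphisms.

Consequently every $G_2$-invariant is a polynomial in the $Q_i$ and the $\phi_J$, evaluated at $v_{m+1}=1$. Expanding $\bar v_i=\operatorname{Tr}(v_i)-v_i$ expresses these through the invariants in Theorem B(1). This proves generation for $G_2$ over $k$.

## 7. Arbitrary rings and minimality

**Lemma 10.** Let a flat affine group scheme $H$ over $\mathbb Z$ act linearly on a lattice with coordinate ring $P$. Let $N\subseteq P^H$ be a graded subgroup whose image spans $(k\otimes P)^H$ for every algebraically closed field $k$. Then $N=P^H$, and $K\otimes N=(K\otimes P)^H$ for every commutative ring $K$.

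*Proof.* Work in a fixed degree $d$. Then $P_d^H$ is the kernel of the map $\delta:P_d\to P_d\otimes\mathbb Z[H]$ given by the coaction minus the trivial coaction. The target is torsion-free, so the kernel is saturated. The hypothesis therefore gives $N_d+pP_d^H=P_d^H$ for every prime $p$. Hence $N_d=P_d^H$.

Suppose $\delta x=py$. Then $x$ is invariant modulo $p$, so $x=x_0+px'$ with $x_0\in N_d$, and $y=\delta x'$. Thus the cokernel of $\delta$ is torsion-free, and so is its image. Both are flat, so the kernel of $\delta$ commutes with every base change. ∎

Lemma 10 extends the results of §§5–6 to every $K$. For odd $n$, the $O_n$-invariants are the $SO_n$-invariants of even degree, so their description follows from (8). Only minimality remains.

For the orthogonal groups, the indecomposability needed here is due to Domokos and Frenkel [DF2]. We give a short proof that also covers the octonions. It suffices to work in characteristic 2, since a redundancy over $\mathbb Z$ would reduce to one there.

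Distinct generators have distinct multidegrees. So a redundant generator would be a linear combination of products of at least two generators. By linear algebra, the coefficients could be taken in $\mathbb F_2$.

The $Q_i$ are not redundant: the only generators of degree 1 are the $\operatorname{Tr}(v_i)$ for $G_2$, and $q$ is not a multiple of $\operatorname{Tr}^2$. In Theorem A there are no generators of degree 1, so the $B_{ij}$ are not redundant either.

Suppose a multilinear generator $f$ is redundant. Then $f-h\in2P$, where $h$ is an integer combination of products of at least two generators, of the same multidegree as $f$. The polynomial $(f-h)/2$ is an integral invariant. It therefore equals $af+h'$, where $a\in\mathbb Z$ and $h'$ is another such combination. So
$$(1-2a)f=h+2h'.\tag{9}$$

**Octonions.** Set every $v_i=1$. Each multilinear generator takes the value 2. The left side of (9) is then $2$ modulo $4$, and the right side is $0$ modulo $4$. This is a contradiction.

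**Orthogonal groups, even degree.** Let $f$ be a listed $t_I$ or $\tau_I$ of degree $2j$. Set every $v_i=e_1+e_{\bar1}$, a vector of square 1. Then:

- every $B_{il}$ equals 2;
- the generators of odd degree vanish;
- the listed $t_I$ or $\tau_I$ of even degree equal $2^c$, the rank of the module on which the trace is taken.

Here $c=\nu-1$ for $SO_n$ with $n$ even, and $c=\nu$ otherwise. In all cases $1\le c<j$. So the right side of (9) is divisible by $2^{c+1}$, while the left side is not.

**Orthogonal groups, odd degree.** Here $n$ is odd. The generators of degree $n$ are needed because there are none of smaller odd degree. For $|I|>n$ we use a substitution from [DF1]. In characteristic 2, the vector $u$ lies in $V'$ and is fixed by $SO_n$. Substitute it for the last vector of $I$. By (7), $\tau_I$ becomes a listed generator of even degree $|I|-1$. All generators have degree at least 2, so a decomposition of $\tau_I$ would give a decomposition of that generator. We have just excluded this.

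This completes the proofs of Theorems A and B. ∎

## 8. Tensors and matrices

Let $n\ge4$ be even. The form $B$ identifies $\operatorname{End}(V^{\otimes d})$ with the multilinear forms in $2d$ vectors. Under this identification, Brauer diagrams are the multilinear products of the $B_{ij}$. Parts 3 and 4 of Theorem A give the following.

**Corollary 11.** Over any commutative ring, $\operatorname{End}_{O_n}(V^{\otimes d})$ is spanned by the Brauer diagrams and the multilinear products $t_I\prod B_{ij}$ with $|I|>n$. Over a field of characteristic 2, the Brauer diagrams alone span if and only if $2d\le n$.

Identify $\operatorname{End}V$ with $V\otimes V$ using $B$. Write $X^t$ for the adjoint of $X$, and let $\gamma:V\otimes V\to C_0$ be multiplication.

**Corollary 12.** Over any commutative ring, the multilinear invariants of matrices $X_1,\dots,X_m$ under conjugation by $SO_n$ are spanned by multilinear products of traces $\operatorname{tr}(W)$ and at most one factor
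$$\tau_+\big(\gamma(W_1)\cdots\gamma(W_j)\big).$$
Here $W,W_1,\dots,W_j$ are words in the $X_i$ and $X_i^t$. For $O_n$, replace $\tau_+$ by $t$.

*Proof.* Put $X_i=v_{2i-1}\otimes v_{2i}$. By Theorem A(3), it suffices to consider a multilinear product of $B$'s and at most one $\tau_I$. Form a graph by joining $2i-1$ to $2i$ for each $i$, and $a$ to $b$ for each factor $B_{ab}$. As in [L1], this graph splits into closed and open paths.

A closed path contributes a factor $\operatorname{tr}(W)$. The endpoints of the open paths are the elements of $I$. Reordering $v_I$ changes its trace only by a sign and by terms with smaller $I$. By induction on $|I|$, we may therefore assume that the two endpoints of each open path are adjacent in the Clifford product. Each open path then contributes a factor $\gamma(W_l)$. The argument for $O_n$ is the same. ∎

## References

[AG] S. Alsaody, P. Gille, *Isotopes of octonion algebras, G₂-torsors and triality*, Adv. Math. 343 (2019); arXiv:1704.05229.

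[DP] C. De Concini, C. Procesi, *A characteristic free approach to invariant theory*, Adv. Math. 21 (1976).

[Dom] M. Domokos, *Characteristic free description of semi-invariants of 2×2 matrices*, J. Pure Appl. Algebra 224 (2020); arXiv:1902.08014.

[DF1] M. Domokos, P. E. Frenkel, *On orthogonal invariants in characteristic 2*, J. Algebra 274 (2004); arXiv:math/0303106.

[DF2] M. Domokos, P. E. Frenkel, *Mod 2 indecomposable orthogonal invariants*, Adv. Math. 192 (2005); arXiv:math/0310029.

[Don] S. Donkin, *Invariants of several matrices*, Invent. Math. 110 (1992).

[E] B. Elias, *Light ladders and clasp conjectures*, arXiv:1510.06840.

[J] J. C. Jantzen, *Representations of Algebraic Groups*, 2nd ed., Amer. Math. Soc., 2003.

[KN] M. Kashiwara, T. Nakashima, *Crystal graphs for representations of the q-analogue of classical Lie algebras*, J. Algebra 165 (1994).

[L1] A. A. Lopatin, *On block partial linearizations of the pfaffian*, arXiv preprint, 2006.

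[L2] A. A. Lopatin, *Invariants of quivers under the action of classical groups*, J. Algebra 321 (2009).

[L3] A. A. Lopatin, *Minimal generating set for semi-invariants of quivers of dimension two*, Linear Algebra Appl. 434 (2011).

[LZ] A. Lopatin, A. N. Zubkov, *Separating G₂-invariants of several octonions*, Algebra & Number Theory 18 (2024); arXiv:2209.12620.

[S] G. W. Schwarz, *Invariant theory of G₂ and Spin₇*, Comment. Math. Helv. 63 (1988).

[W] H. Weyl, *The Classical Groups*, Princeton Univ. Press, 1939.

[Z] A. N. Zubkov, *Invariants of an adjoint action of classical groups*, Algebra and Logic 38 (1999).

[ZS] A. N. Zubkov, I. P. Shestakov, *Invariants of G₂ and Spin(7) in positive characteristic*, Transform. Groups 23 (2018); arXiv:1512.06354.
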